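\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\hat\Pi}
\newcommand{\Rp}{R_{\rm post}}
\newcommand{\Rm}{R_{\rm mean}}
\newcommand{\ind}{\mathbf 1}

\title{The price of marginal maximum likelihood\\ for spike and slab posteriors in regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian linear model, we study the plug-in posterior obtained when both the weight and the slab of a spike and slab prior are chosen by marginal maximum likelihood. Its expected squared prediction loss is shown to equal that of the oracle posterior, up to a remainder of order $\sqrt n$ times a complexity factor, which is logarithmic in standard cases. No identifiability or restricted eigenvalue condition is needed. The plug-in posterior mean therefore has at most twice the oracle risk, up to the same remainder. We then show that the factor two is attained, with a Gaussian design and only seven hyperparameters. Below the information-theoretic threshold, the plug-in posterior puts asymptotically all its mass on a single vector whose support is disjoint from the true one. Thus empirical Bayes by marginal maximum likelihood is not asymptotically optimal in high-dimensional regression.
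\end{abstract}

\section{Introduction}

The Gaussian linear model has observations
\begin{equation}\label{model}
Y=X\te_0+\eps,\qquad \eps\sim\cN(0,I_n),
\end{equation}
where $X$ is a known $n\times p$ matrix and $p\ge2$. The choice $X=I_n$ gives the normal means model. A standard prior for a sparse $\te_0$ is the \emph{spike and slab} prior
\[
\te\sim G^{\otimes p},\qquad G=(1-\alpha)\delta_0+\alpha\Gamma .
\]
The empirical Bayes (EB) method maximises the marginal likelihood over a class $\cG$ of laws $G$. It then reports the posterior $\hP$ associated with the maximiser, or the mean $\hat\te$ of this posterior.

For $X=I_n$ and a fixed slab $\Gamma$, Castillo and Mismer \cite{cm} found that $\hat\te$ and $\hP$ need separate analyses. With a Laplace slab the mean converges at the minimax rate and the complete posterior does not, while with a Cauchy slab both do. Since the slab matters, it is natural to let the data choose it as well. This is common practice in regression, and the question is whether maximum likelihood can be trusted with the task.

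We measure success against an oracle. Let $\te_0$ have an exchangeable law $P$. This covers i.i.d.\ coefficients, and also a fixed vector with randomly permuted entries, which is the frequentist setting of compound decision theory. Put
\begin{gather*}
R^*=E\|XE_P[\te_0\mid Y]-X\te_0\|^2,\\
\Rm=E\|X\hat\te-X\te_0\|^2,\qquad \Rp=E\int\|X\te-X\te_0\|^2\,d\hP(\te).
\end{gather*}
No estimator has risk below $R^*$, and a draw from the oracle posterior has risk $2R^*$. When $X=I_n$, $\Rp$ is the criterion of \cite{cm}. One would like to prove that
\begin{equation}\label{goal}
\Rp=(2+o(1))R^*\qquad\text{and}\qquad \Rm=(1+o(1))R^* .
\end{equation}
We show that the first relation holds in great generality and that the second is false. The roles that the mean and the posterior play in \cite{cm} are thus reversed.

\medskip
\emph{Previous results on marginal maximum likelihood.}
In the normal means model, Johnstone and Silverman \cite{js} proved rate optimality of the EB posterior median and mean for a fixed slab. The analysis of the complete posterior in \cite{cm} was followed by results on credible sets \cite{cs} and multiple testing \cite{cr}. When $G$ is estimated nonparametrically, Jiang and Zhang \cite{jz} showed that the plug-in mean has polylogarithmic excess risk for bounded signals; see \cite{cw,hm} for sharper bounds. This estimator is inadmissible \cite{ik}, but its risk is asymptotically that of the oracle.

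In regression the method goes back at least to \cite{gf}, and \cite{kwcs} gives a recent implementation. Consistency of the nonparametric maximum likelihood estimator of $G$ was proved in \cite{mss} for well-conditioned designs with $n\ge p$. Fan, Guan, Shen and Wu \cite{fgsw} extended this to designs that include random ones with $n\asymp p$, and obtained an excess risk $o(p)$ under conditions on the design. Fan, Shen, Wang and Wu \cite{fsww} estimate $G$ by moments from a sublinear number of observations, and raise the question of when the oracle risk can be matched. A parametric variational version is analysed in \cite{ld}, and \cite{hz} treats correlated noise with a coordinatewise oracle as benchmark. General conditions for merging and contraction of EB posteriors are given in \cite{prs,rs}. We know of no earlier comparison of $\hP$ with the oracle posterior that holds without identifiability of $G$. Nor do we know an earlier proof that the second relation in \eqref{goal} can fail for a well-specified finite-dimensional class when $R^*\asymp n$.

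\medskip
\emph{Related ideas.}
The link between quadratic risk and derivatives of the marginal likelihood comes from \cite{gsv,verdu}. We measure the size of $\cG$ by Shtarkov's integral \cite{sh}, which we bound by splitting the noise as in \cite{fgsw} and by the envelope argument of \cite{bgg}. Permutation mixtures are compared with product laws, more finely than we need, in \cite{hnw}. A factor two was found by Donoho \cite{don} for a minimum complexity estimator, which behaves like a posterior draw. Our counterexample builds on the all-or-nothing transition of Reeves, Xu and Zadik \cite{rxz}, and on second moment computations like those of \cite{gz,rxz}.

\medskip
\emph{Overview of results and outline.}
\begin{enumerate}
\item Section \ref{sec-sub} exhibits a sharp transition for Gaussian designs. Above the information-theoretic threshold, $\hP$ concentrates on $\te_0$. Below it, $\hP$ concentrates on a single false vector and $\Rm/R^*\to2$.
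\item Section \ref{sec-opt} proves the first relation in \eqref{goal}, with a non-asymptotic remainder, for arbitrary designs and data-driven slabs. In particular, the factor $2$ is the worst possible when the remainder is negligible.
\item Section \ref{sec-seq} returns to the model of \cite{cm} and shows that the remainder is optimal up to logarithms.
\end{enumerate}
The main proofs are in Section \ref{sec-pr} and the technical lemmas are proved in Section \ref{sec-tec}.

We write $\|\cdot\|$ for the euclidean and operator norms, $\|\te\|_0$ for the size of the support of $\te$, and $X_S$ for the columns of $X$ indexed by $S$. The standard normal density on $\RR^n$ is $\phi_n$, and $\phi=\phi_1$. Positive constants $c,C$ may change from line to line.

\section{Framework and main results}

\subsection{Empirical Bayes estimation with a data-driven slab}

Let $f_G(y)=\int\phi_n(y-X\te)\,dG^{\otimes p}(\te)$ and
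\[
\hat G\in\mathop{\rm argmax}_{G\in\cG}f_G(Y),\qquad d\hP(\te)\propto\phi_n(Y-X\te)\,d\hat G^{\otimes p}(\te).
\]
Ties are broken by a measurable rule that uses the data only through the function $G\mapsto f_G(Y)$. We consider two classes. Both are weakly compact, so a maximiser exists.

\emph{The grid class.} For a set $\mathcal W$ of $d+1$ real numbers, $\cG(\mathcal W)$ consists of all laws on $\mathcal W$. If $0\in\mathcal W$, these are spike and slab laws with $d$ free parameters. Nonparametric maximum likelihood is usually computed over such a class.

\emph{The free slab class.} For $a>0$ and an integer $1\le s\le p$,
\[
\cG(s,a)=\{(1-\alpha)\delta_0+\alpha\Gamma:\ \alpha\le s/p,\ \Gamma\text{ any law on }[-a,a]\}.
\]
Taking $s=p$ gives all laws on $[-a,a]$.

When the design is random, risks are also averaged over $X$. Suppose that $X=I_n$ or that $X$ has i.i.d.\ columns, and let $P$ be the law of a uniform permutation of a fixed vector $\te_0$. By symmetry, $\Rm$ and $\Rp$ are then the frequentist risks at $\te_0$, and $R^*$ is the risk of the best permutation equivariant estimator that knows the entries of $\te_0$ up to their order.

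\subsection{Suboptimality of the EB posterior mean}\label{sec-sub}

Fix $d\ge7$ and numbers $0<w_1<\dots<w_d$ with $w_1<1<w_d$. Let $X$ have independent $\cN(0,1/n)$ entries, and let $n\to\infty$ with
\begin{equation}\label{regime}
\log p/\log n\to\infty,\qquad \log p\le(\log n)^2 .
\end{equation}
For a fixed $\rho>0$ set
\[
a^2=\frac{2\rho\log p}{\log(1+\rho)},\qquad \cG=\cG(\{0,aw_1,\dots,aw_d\}).
\]
The true vector $\te_0$ has $s$ entries equal to $aw$, for some fixed $w\in\{w_1,\dots,w_d\}$, and its other entries are zero. We assume that $\|\te_0\|^2/n\to\rho$, so that $\rho$ is the signal-to-noise ratio. Then
\[
n/n^*\to w^2,\qquad\text{where}\quad n^*=\frac{2s\log p}{\log(1+\rho)}
\]
is the sample size at which recovery of $\te_0$ becomes possible \cite{rxz}.

\begin{thm}\label{thm-neg}
There is $\rho_0$, depending only on $w_1,\dots,w_d$, such that the following holds for every $\rho\ge\rho_0$.
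\begin{enumerate}
\item[(i)] If $w>1$, then $\hP(\{\te_0\})\to1$ in probability.
\item[(ii)] If $w<1$, let $\tilde\te$ be a mode of $\hP$. Then $\hP(\{\tilde\te\})\to1$ and $\|\tilde\te\|^2/n\to\rho$ in probability, and the supports of $\tilde\te$ and $\te_0$ are disjoint with probability tending to one. Moreover
\[
R^*=(1+o(1))\frac{n\rho}{1+\rho},\qquad \Rm=(2+o(1))\frac{n\rho}{1+\rho},
\]
and $\|\hat\te-\te_0\|^2\ge(2-o_P(1))\|\te_0\|^2$.
\end{enumerate}
\end{thm}

The EB posterior is close to a point mass on both sides of the threshold. Below it, thresholding the inclusion probabilities at any fixed level in $(0,1)$ selects a number of variables of order $s$, and all of them are false discoveries. The oracle posterior correctly reports that nothing can be found: its largest inclusion probability tends to zero (Lemma \ref{lem-null}).

The loss in (ii) is avoidable. The James--Stein estimator of $X\te_0$, which ignores $X$, has risk $(1+o(1))R^*$. In contrast, for $\rho>1$ the fit $X\hat\te$ is worse than $Y$ itself, and $\hat\te$ is worse than the zero vector. Misspecification plays no role either. Conditioning on $s$ shows that the theorem also holds for i.i.d.\ coefficients with law $(1-\alpha)\delta_0+\alpha\delta_{aw}\in\cG$, where $\alpha pa^2w^2=n\rho$.

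The first condition in \eqref{regime} is only used to get exact limits. Since the divergence may be arbitrarily slow, a diagonal argument gives the following statement. For each $\eta>0$ there is $C$ such that, if $w<1$, $s=\lfloor n\rho/(aw)^2\rfloor$, $n\ge C$ and $n^C\le p\le n^{\log n}$, then $\Rm\ge(2-\eta)R^*$. The failure therefore occurs in polynomial dimension.

\subsection{Optimal risk of the complete EB posterior}\label{sec-opt}

\begin{thm}\label{thm-pos}
Let $X$ be any $n\times p$ matrix, and consider one of the following settings.
\begin{enumerate}
\item[(G)] $\cG=\cG(\mathcal W)$ with $|\mathcal W|=d+1\ge2$, $P$ is any exchangeable law on $\mathcal W^p$, and
\[ K=(d+1)\log(p+1). \]
\item[(S)] $\cG=\cG(s,a)$, and $P$ is either $G^{\otimes p}$ with $G\in\cG$, or any exchangeable law on $\{\|\te\|_0\le s,\ \|\te\|_\infty\le a\}$. With $B=\max_{|S|\le s}\|X_S\|$ and a universal constant $C_0$,
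\[ K=C_0(a^2B^2+\log p)\log p, \]
and $s\ge\min(K,p)$.
\end{enumerate}
Then
\begin{equation}\label{main}
|\Rp-2R^*|\le22\sqrt n\,K .
\end{equation}
\end{thm}

In setting (G) there is no condition on the design or on the size of the coefficients. In setting (S) only an upper sparse eigenvalue enters, and $K$ is of order $\log^2p$ when $aB$ is at most of order $\sqrt{\log p}$. In neither case does $G$ have to be identifiable, or $\hat G$ consistent. By projecting $Y$ on the range of $X$, one may replace $n$ by the rank of $X$.

Let $V=E\int\|X\te-X\hat\te\|^2d\hP(\te)$ be the expected posterior spread. Since $\Rp=\Rm+V$, inequality \eqref{main} gives
\begin{equation}\label{two}
R^*\le\Rm\le2R^*+22\sqrt nK,\qquad \big|(\Rm-R^*)-(R^*-V)\big|\le22\sqrt nK .
\end{equation}
The oracle posterior has spread $R^*$. Hence, up to the remainder, the EB posterior is never too wide on average, and the excess risk of its mean equals the amount by which it is too narrow. Theorem \ref{thm-neg} is the extreme case $V=o(R^*)$. Together the two theorems show that, among problems with $R^*/(\sqrt nK)\to\infty$, the largest possible limit of $\Rm/R^*$ is exactly $2$.

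\subsection{The normal means model}\label{sec-seq}

Take $X=I_n$ and let $\cG$ be the class of all laws on $[-a,a]$. Theorem \ref{thm-pos} gives, for every fixed $\te_0\in[-a,a]^n$,
\[
E_{\te_0}\int\|\te-\te_0\|^2d\hP(\te)=2R^*+O\big(\sqrt n\,(a^2+\log n)\log n\big).
\]
If $\|\te_0\|_0\le s_n=o(n)$, then $R^*$ is at most the minimax risk $(2+o(1))s_n\log(n/s_n)$ of \cite{djhs}. So for $a=O(\sqrt{\log n})$ and $s_n\ge\sqrt n\log^2n$, the optimal rate of \cite{cm} is reached without choosing a slab, and the risk adapts to the individual signal. Some lower bound on $s_n$ is necessary.

\begin{prop}\label{prop-rem}
Let $X=I_n$, let $\cG$ be the class of all laws on $[-1,1]$, and let $\te_0=0$. Then $R^*=0$ and $\Rp\ge c\sqrt n$ for large $n$.
\end{prop}

Thus the remainder in \eqref{main} is sharp up to logarithms. For very sparse signals, the fixed Cauchy slab of \cite{cm} gives a better posterior than an estimated slab.

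\subsection{Discussion}

The mechanism behind Theorem \ref{thm-neg} can be described informally. Below the threshold, $X$ and $Y$ look independent. The class $\cG$ contains about $n^{(d-2)/2}$ essentially different priors that have the observed signal energy and an entropy close to the capacity $\frac n2\log(1+\rho)$. For each of them, a single spurious vector dominates the marginal likelihood with probability about $n^{-1/2}$. This is harmless for a fixed prior, but maximisation finds the prior with the luckiest vector. The resulting gain in log-likelihood is only of order $d\log n$, as for any $d$-parameter model, and yet it changes the posterior completely.

Theorem \ref{thm-neg} is proved for grid classes and large signal-to-noise ratios. We have not proved collapse for the free slab class, and we do not know the smallest $d$ for which it occurs. Theorem \ref{thm-pos} concerns prediction loss and bounded coefficients. Both theorems are about the global maximiser of the likelihood, and say nothing about the local maxima that algorithms may return.

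\section{Proofs}\label{sec-pr}

Theorem \ref{thm-pos} is proved first, because its conclusion is used in Theorem \ref{thm-neg}. It rests on an exact identity for the risk of a maximum likelihood posterior (Section \ref{sec-id}) and on bounds for the size of $\cG$ (Section \ref{sec-prpos}). The tools for Theorem \ref{thm-neg} are stated in Section \ref{sec-tools}. In Section \ref{sec-col} we prove that $\hP$ collapses when the response is independent of the design, and Section \ref{sec-prneg} transfers this to model \eqref{model}.

\subsection{The risk of a maximum likelihood posterior}\label{sec-id}

Let $\mathcal Q$ be a family of laws on $\RR^n$ and $P$ another law, all supported in a common bounded set. For $\beta>0$, let $f_{Q,\beta}$ be the density of $\mu+\beta^{-1/2}\eps$ when $\mu\sim Q$. Put $\hat f_\beta=\sup_{Q\in\mathcal Q}f_{Q,\beta}$ and $f=f_{P,1}$. We observe $Y=\mu_0+\eps$ with $\mu_0\sim P$, and $R^*$ is the Bayes risk for $\mu_0$. Suppose that $\hat Q=\hat Q(Y)$ attains $\hat f_1(Y)$. Given $(Y,\mu_0)$, draw $\mu$ from the posterior associated with $\hat Q$, and put $W=\|Y-\mu\|^2$.

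\begin{prop}\label{prop-id}
Suppose that, for some $K\ge1$,
\begin{equation}\label{cond}
\int\hat f_\beta\le e^K\quad\text{for all }\beta\in[\tfrac12,\tfrac32],\qquad\int f^2/\hat f_1\le e^K .
\end{equation}
Then $\big|E\|\mu-\mu_0\|^2-2R^*\big|\le22\sqrt nK$ and $EW^2\le C(n+K)^2$.
\end{prop}

\begin{proof}
The function $\log\hat f_1(y)+\|y\|^2/2$ is a supremum of convex functions with uniformly bounded gradients. It is therefore Lipschitz and differentiable almost everywhere. At a point of differentiability, $\log\hat f_1$ touches $\log f_{\hat Q,1}$ from above, so the two gradients agree. Hence $\nabla\log\hat f_1(Y)=E[\mu\mid Y]-Y$ almost surely. Writing $\mu-\mu_0=\eps-(Y-\mu)$, we get
\[
E\|\mu-\mu_0\|^2=n+EW+2E\langle\eps,\nabla\log\hat f_1(Y)\rangle .
\]
Apply the same computation to a draw from the oracle posterior, whose residual is standard normal. This gives
\begin{equation}\label{oracle}
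R^*=n+E\langle\eps,\nabla\log f(Y)\rangle .
\end{equation}
The function $h=\log(\hat f_1/f)$ is Lipschitz. Gaussian integration by parts, given $\mu_0$, yields $E\langle\eps,\nabla h(Y)\rangle=E[(\|\eps\|^2-n)h(Y)]$. Therefore
\begin{equation}\label{identity}
E\|\mu-\mu_0\|^2-2R^*=(EW-n)+2E\big[(\|\eps\|^2-n)\,h(Y)\big].
\end{equation}

By \eqref{cond}, $Ee^{|h(Y)|}\le2e^K$. Since $(\log x)^2$ is concave on $[e,\infty)$, Jensen's inequality applied to $\max(e^{|h(Y)|},e)$ gives $Eh(Y)^2\le(K+\log3)^2$. The last term in \eqref{identity} is thus at most $2\sqrt{2n}(K+\log3)\le6\sqrt nK$ in absolute value.

For the first term, let $0<|t|\le1/2$. By Jensen's inequality,
\[
\log\frac{\hat f_{1+t}}{\hat f_1}(Y)\ge\frac n2\log(1+t)+\log E[e^{-tW/2}\mid Y]\ge\frac n2(t-t^2)-\frac t2E[W\mid Y].
\]
The expectation of the left side is $E\log(\hat f_{1+t}/f)+E\log(f/\hat f_1)\le2K$, by \eqref{cond}. Using both signs of $t$, we find $|EW-n|\le4K/|t|+n|t|$. The choice $|t|=\min(1/2,2\sqrt{K/n})$ bounds this by $\max(4\sqrt{nK},16K)\le16\sqrt nK$. This proves the first claim.

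Finally, $E[e^{W/4}\mid Y]\le2^{n/2}(\hat f_{1/2}/\hat f_1)(Y)$. Take square roots and use the Cauchy--Schwarz inequality and \eqref{cond} to get $Ee^{W/8}\le2^{n/4}e^K$. The bound on $EW^2$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-pos}}\label{sec-prpos}

We check \eqref{cond} for the laws of $X\te$. An exchangeable $P$ is a mixture of laws of uniformly permuted fixed vectors, and $\int f^2/\hat f_1$ is convex in $f$. So for the second condition it is enough to treat a uniformly permuted fixed vector. If $P=G^{\otimes p}$ with $G\in\cG$, that condition is immediate from $f\le\hat f_1$.

The \emph{type} of a word is the vector of counts of its letters. We use a standard fact. If a word of length $k$ has $D$ distinct letters, then $k$ independent draws from its empirical law reproduce its type with probability at least $(k+1)^{-D}$. Indeed, its type is the most likely among at most $(k+1)^D$ types.

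In setting (G), $\int\hat f_\beta\le\sum_\te\sup_GG^{\otimes p}(\te)$. Each type contributes at most $1$ to this sum, so the sum is at most $(p+1)^d$. If $G$ is the empirical law of the fixed vector, the fact above gives $f\le(p+1)^{d+1}f_G\le e^K\hat f_1$. Hence \eqref{cond} holds.

For setting (S) we need the following bound.

\begin{lem}\label{lem-slab}
Let $M$ be an $n\times k$ matrix with $k\le p$ and $\|M\|\le B$. For a law $\Gamma$ on $[-a,a]$, let $g_{\Gamma,\beta}$ be the density of $M\te+\beta^{-1/2}\eps$ when $\te\sim\Gamma^{\otimes k}$. Put $K_0=C_1(a^2B^2+\log p)\log p$, for a large universal constant $C_1$.
\begin{enumerate}
\item[(a)] For $\beta\in[\frac12,\frac32]$, $\int\sup_\Gamma g_{\Gamma,\beta}\le e^{K_0}$.
\item[(b)] Let $\te$ be a uniform permutation of a vector in $[-a,a]^k$ with empirical law $\Gamma$, and let $g$ be the density of $M\te+\eps$. Then $\int g^2/g_{\Gamma,1}\le e^{K_0}$.
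\end{enumerate}
\end{lem}

We may assume that $e^{K_0}\ge p+3$, and we set $K=10K_0$. Split $f_{G,\beta}$ according to the set $S$ of coordinates drawn from the slab. If $|S|=k$, then $\|X_S\|^2\le\lceil k/s\rceil B^2$. By Lemma \ref{lem-slab}(a),
\[
\int\hat f_\beta\le\sum_{k=0}^p\ \sup_{\alpha\le s/p}\binom pk\alpha^k(1-\alpha)^{p-k}\,e^{\lceil k/s\rceil K_0}.
\]
Terms with $k\le8s$ are at most $e^{8K_0}$. Terms with $k>8s$ occur only if $s<p$, in which case $s\ge10K_0$. They are at most $(es/k)^ke^{k/5}\le e^{-4k/5}$. The sum is therefore at most $(p+1)e^{8K_0}+2\le e^K$.

Now let the fixed vector have $k\le s$ nonzero entries, and let $G\in\cG$ be its empirical law. Under $P$ the support is uniform among the sets of size $k$. Under $G^{\otimes p}$ it has size $k$ with probability at least $1/(p+1)$, and it is then uniform. Apply Lemma \ref{lem-slab}(b) to each $X_S$ and use the joint convexity of $(x,y)\mapsto x^2/y$. We obtain $\int f^2/f_G\le(p+1)e^{K_0}\le e^K$. Proposition \ref{prop-id} now gives \eqref{main}. \qed

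\subsection{Notation and tools for Gaussian designs}\label{sec-tools}

We now work in the setting of Section \ref{sec-sub}, and constants may depend on $\rho$ and $w_1,\dots,w_d$. Put $L=\log p$ and $\delta=w_1^2/16$. We choose $\rho_0$ so that, for $\rho\ge\rho_0$,
\begin{gather}
\rho\log\big(1+\delta(1+\rho)\big)\ge\tfrac12(1+\rho)\log(1+\rho),\qquad\log(1+\rho)\ge4w_d^2/\delta,\label{rho1}\\
w_i^2\Big(1+\frac4{\log(1+\rho)}\Big)<1\ \text{ if }w_i<1,\qquad(1+\rho)^{1-1/w_i^2}>\frac{e^2}{4\delta}\ \text{ if }w_i>1.\label{rho2}
\end{gather}
A sequence is called \emph{negligible} if it is $O(n^{-A})$ for every $A$. By \eqref{regime}, every negative power of $p$ is negligible, and $L=n^{o(1)}$.

\emph{States.} A state is a vector $\te\in\{0,aw_1,\dots,aw_d\}^p$. If it has $k_i$ entries equal to $aw_i$ and $k_0$ zero entries, set
\[
\pi(\te)=\max_{G\in\cG}G^{\otimes p}(\te)=\prod_{i=0}^d(k_i/p)^{k_i}.
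\]
As in Section \ref{sec-prpos}, $\sum_\te\pi(\te)\le(p+1)^d$. Let $j(\te,\te')$ be the size of the intersection of the two supports, and put
\begin{gather*}
\pi(\te,\te')=\max_{G\in\cG}G^{\otimes p}(\te)G^{\otimes p}(\te'),\\
b(\te)=1+\frac{\|\te\|^2}n,\qquad\omega(\te,\te')=\Big(1+\frac{\|\te-\te'\|^2}{4n}\Big)^{-n/2}.
\end{gather*}
Two states are \emph{close} if $\|\te-\te'\|^2\le4\delta(1+\rho)n$, and \emph{far} otherwise.

\emph{Normalised likelihoods.} For a deterministic $y\ne0$, let $\lambda^2=\|y\|^2/n$ and
\[
\Lambda(\te)=(e\lambda^2)^{n/2}\exp\big(-\|y-X\te\|^2/2\big).
\]
We write $P_X$ and $E_X$ for probability and expectation over $X$, with $y$ fixed.

\begin{lem}\label{lem-mom}
Let $\te,\te'$ be states, $b=b(\te)$, $b'=b(\te')$ and $\psi(t)=t-1-\log t$.
\begin{enumerate}
\item[(a)] $E_X\Lambda(\te)=\exp\{-n\psi(\lambda^2/b)/2\}\le1$.
\item[(b)] $E_X\sqrt{\Lambda(\te)\Lambda(\te')}\le\omega(\te,\te')$.
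\item[(c)] If $b,b'\ge\lambda^2/2$ and $\gamma=\langle\te,\te'\rangle/(n\sqrt{bb'})$, then
\[ E_X[\Lambda(\te)\Lambda(\te')]\le(1-\gamma^2)^{-n/2}e^{2n\gamma}\,E_X\Lambda(\te)\,E_X\Lambda(\te'). \]
\end{enumerate}
\end{lem}

In the next two lemmas we assume that $\lambda^2\to1+\rho$ and that $n$ is large. A state is \emph{regular} if $|b(\te)/\lambda^2-1|\le n^{-1/4}$. Regular states have $O(n/L)$ nonzero entries.

\begin{lem}\label{lem-pairs}
\begin{enumerate}
\item[(a)] There is $\kappa>0$ such that close states satisfy $\omega(\te,\te')\le p^{-2m_1-\kappa m_2}$. Here $m_1$ counts the coordinates where exactly one of the two states vanishes, and $m_2$ counts the other coordinates where they differ. The sum of $\omega(\te,\te')$ over the states $\te'\ne\te$ close to $\te$ is negligible, uniformly over $\|\te\|_0\le n$.
\item[(b)] If $\te,\te'$ are regular and far, then $E_X[\Lambda(\te)\Lambda(\te')]\le p^{j(\te,\te')/2}$.
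\item[(c)] Let $\|\te\|_0,\|\te'\|_0\le n$ and $x\ge1$. The average of $x^j\ind_{j\ge1}$, with $j=j(\te,\te')$, over all permutations of $\te'$ is at most $\exp(n^2x/p)-1$.
\end{enumerate}
\end{lem}

The spurious vector will be found in the permutation invariant set of regular states
\[
\Omega=\Big\{\te:\ |b(\te)-\lambda^2|\le n^{-1/2},\ \ \big|\log\pi(\te)+\tfrac n2\log\lambda^2\big|\le\sqrt n\Big\}.
\]

\begin{lem}\label{lem-count}
\begin{enumerate}
\item[(a)] $\Sigma:=\sum_{\te\in\Omega}\pi(\te)\ge n^{d/2-1-o(1)}$.
\item[(b)] The sum of $\pi(\te)$ over regular states, and the sum of $\pi(\te,\te')$ over pairs of regular states, are both at most $Cn^{d/2}$.
\item[(c)] If $\te\in\Omega$ and $|\log T-\frac n2\log\lambda^2|\le2\sqrt n$, then $P_X(T\le\Lambda(\te)\le eT)\ge c/(T\sqrt n)$.
\end{enumerate}
\end{lem}

The last lemma is a version of the `nothing' phase of \cite{rxz}. Let $b_0=b(\te_0)$, and let $\mathbb Q$ be the law under which $Y\sim\cN(0,b_0I_n)$ is independent of $X$.

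\begin{lem}\label{lem-null}
Let $w<1$, and let $\te_0$ be uniformly permuted in model \eqref{model}.
\begin{enumerate}
\item[(a)] The total variation distance between the law of $(X,Y)$ and $\mathbb Q$ tends to zero.
\item[(b)] Any set of at most $n$ coordinates, chosen as a function of $(X,Y)$, is disjoint from the support of $\te_0$ with probability tending to one.
\item[(c)] $R^*=n(1-1/b_0)+O(\sqrt n)$.
\end{enumerate}
\end{lem}

\subsection{Collapse for an independent response}\label{sec-col}

\begin{prop}\label{prop-col}
Let $y$ be deterministic with $\|y\|^2/n\to1+\rho$, and let $\hP$ be computed from $(X,y)$. Then its mode $\tilde\te$ is regular with probability tending to one, and $\hP(\{\tilde\te\})\to1$ in probability.
\end{prop}

\begin{proof}
The marginal likelihood is proportional to $Z(G)=\sum_\te G^{\otimes p}(\te)\Lambda(\te)$. Set
\[ U=n^{(d-3)/2-1/10}. \]

\emph{Step 1: $Z(\hat G)\ge U$ with probability tending to one.}
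Since $Z(\hat G)\ge\pi(\te)\Lambda(\te)$ for every $\te$, it is enough to show that one of the events
\[ A_\te=\{U\le\pi(\te)\Lambda(\te)\le eU\},\qquad\te\in\Omega, \]
occurs. Let $N$ be the number that occur. By Lemma \ref{lem-count}(c) with $T=U/\pi(\te)$, and by Lemma \ref{lem-count}(a),
\begin{equation}\label{first}
E_XN\ge\frac{c\,\Sigma}{U\sqrt n}\ge n^{1/10-o(1)}\to\infty .
\end{equation}
We split $E_XN^2=\sum_{\te,\te'}P_X(A_\te\cap A_{\te'})$ into four parts. The diagonal contributes $E_XN$. States with disjoint supports give independent events, and contribute at most $(E_XN)^2$.

For distinct close states, Markov's inequality and Lemma \ref{lem-mom}(b) give
\[
P_X(A_\te\cap A_{\te'})\le\frac{\sqrt{\pi(\te)\pi(\te')}}U\,\omega(\te,\te')\le\frac{\pi(\te)+\pi(\te')}{2U}\,\omega(\te,\te').
\]
By Lemma \ref{lem-pairs}(a), these terms sum to a negligible multiple of $\Sigma/U$. This is $o(E_XN)$ by \eqref{first}.

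For far states with $j=j(\te,\te')\ge1$, Lemma \ref{lem-pairs}(b) gives $P_X(A_\te\cap A_{\te'})\le\pi(\te)\pi(\te')p^{j/2}/U^2$. Both $\Omega$ and $\pi$ are permutation invariant. So by Lemma \ref{lem-pairs}(c), these terms sum to a negligible multiple of $(\Sigma/U)^2$, which is $o((E_XN)^2)$ by \eqref{first}.

Hence $E_XN^2\le(1+o(1))(E_XN)^2$, and $P_X(N\ge1)\to1$ by Chebyshev's inequality.

\emph{Step 2: two independent draws from $\hP$ coincide.}
We work on the event $Z(\hat G)\ge U$, on which
\[
\hP(\{\te\})\le\frac{\pi(\te)\Lambda(\te)}U,\qquad\hP(\{\te\})\hP(\{\te'\})\le\frac{\pi(\te,\te')\Lambda(\te)\Lambda(\te')}{U^2}.
\]
The right sides do not involve $\hat G$, so we can take their expectations.

A state that is not regular has $E_X\Lambda(\te)\le e^{-c\sqrt n}$, by Lemma \ref{lem-mom}(a). The expected posterior mass of such states is at most $(p+1)^de^{-c\sqrt n}\to0$.

For distinct close regular states, bound $\hP(\{\te\})\hP(\{\te'\})$ by its square root. By Lemmas \ref{lem-mom}(b), \ref{lem-pairs}(a) and \ref{lem-count}(b), the expected mass of these pairs is at most
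\[ U^{-1}\sum\sqrt{\pi(\te)\pi(\te')}\,\omega(\te,\te')\to0 . \]

For far regular states, note that $\pi(\te,\te')$ and regularity are unchanged when $\te'$ alone is permuted. By Lemmas \ref{lem-pairs}(b), \ref{lem-pairs}(c) and \ref{lem-count}(b), the expected mass of these pairs is at most
\[
U^{-2}\sum\pi(\te,\te')\,p^{j(\te,\te')/2}\le Cn^{d/2}U^{-2}=Cn^{16/5-d/2}.
\]
This tends to zero because $d\ge7$.

Thus the sum of $\hP(\{\te\})^2$ over regular states tends to one in probability, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-neg}}\label{sec-prneg}

\emph{Part (ii).} By symmetry we may take $\te_0$ uniformly permuted. Under $\mathbb Q$, $\|Y\|^2/n\to1+\rho$ in probability. Apply Proposition \ref{prop-col} conditionally on $Y$. It shows that, in $\mathbb Q$-probability, $\hP(\{\tilde\te\})\to1$ and $\|\tilde\te\|^2/n\to\rho$, and hence $\|\tilde\te\|_0=O(n/L)$. By Lemma \ref{lem-null}(a), the same holds in model \eqref{model}. Lemma \ref{lem-null}(b) gives the disjointness of the supports, and Lemma \ref{lem-null}(c) gives the value of $R^*$.

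All states have entries in $[0,aw_d]$. Therefore $\hat\te_i\ge\hP(\{\tilde\te\})\tilde\te_i$ for all $i$, and $\hat\te_i\le(1-\hP(\{\tilde\te\}))aw_d$ outside the support of $\tilde\te$. It follows that
\[ \|\hat\te-\te_0\|^2\ge(1-o_P(1))(\|\tilde\te\|^2+\|\te_0\|^2)=(2-o_P(1))\|\te_0\|^2. \]

It remains to compute $\Rm=\Rp-V$. Theorem \ref{thm-pos}(G), applied given $X$ with $K=O(\log^2n)$, yields $\Rp=2R^*+o(n)$. Let $\te,\te'$ be independent draws from $\hP$, and let $W=\|Y-X\te\|^2$. By Proposition \ref{prop-id},
\[
V=\tfrac12E\|X\te-X\te'\|^2\le2E[W\ind_{\te\ne\te'}]\le C(n+K)\Pr(\te\ne\te')^{1/2}=o(n).
\]
Hence $\Rm=2R^*+o(n)$.

\emph{Part (i).} Let $\ell(\te)=\phi_n(Y-X\te)/\phi_n(Y-X\te_0)$. Since $f_{\hat G}(Y)\ge\pi(\te_0)\phi_n(Y-X\te_0)$,
\[
\hP(\te\ne\te_0)\le\sum_{\te\ne\te_0}x_\te,\qquad x_\te=\frac{\pi(\te)}{\pi(\te_0)}\,\ell(\te).
\]

If $\te$ is far from $\te_0$, integrating over $X$ gives
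\[
E[\ell(\te)\mid\eps]\le(1+\|\te-\te_0\|^2/n)^{-n/2}e^{\|\eps\|^2/2}\le(4\delta(1+\rho))^{-n/2}e^{\|\eps\|^2/2}.
\]
Also $1/\pi(\te_0)\le(ep)^s=(1+\rho)^{n/(2w^2)}e^{o(n)}$ and $\sum_\te\pi(\te)=e^{o(n)}$. On the event $\|\eps\|^2\le2n$, whose probability tends to one, the conditional expectation of the sum over far states is at most
\[ \big[e^2(1+\rho)^{1/w^2-1}/(4\delta)\big]^{n/2}e^{o(n)}. \]
This tends to zero by \eqref{rho2}.

States close to $\te_0$ have $O(n/L)$ nonzero entries. Changing one coordinate to a value currently taken $k$ times multiplies $\pi$ by at most $e(k+1)$. So $\pi(\te)/\pi(\te_0)\le(ep)^{m_1}(en)^{m_2}$, in the notation of Lemma \ref{lem-pairs}(a). Moreover $E\sqrt{\ell(\te)}=Ee^{-\|X(\te-\te_0)\|^2/8}=\omega(\te,\te_0)$. Summing over the close states $\te\ne\te_0$, we get
\[
E\sum\sqrt{x_\te}\le(1+2dp^{-3/2})^p\,\big(1+2p^{-3/2}+2d\sqrt n\,p^{-\kappa}\big)^s-1\to0 .
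\]
Since $\sum x_\te\le(\sum\sqrt{x_\te})^2$, the proof is complete. \qed

\section{Technical lemmas}\label{sec-tec}

\subsection{The size of the free slab class}

\begin{proof}[Proof of Lemma \ref{lem-slab}]
We may assume $B>0$ and $k\ge1$. Put $r=\sqrt2B$ and $A=ra$, and let $z=r\te+\xi$ with $\xi\sim\cN(0,I_k)$. The vector $M\te+\beta^{-1/2}\eps$ has the law of $Mz/r$ plus an independent centred Gaussian vector with covariance $\beta^{-1}I_n-MM^\top/r^2$, which is positive definite.

For $|t|\le A$ and $x\ne0$ with sign $\sigma$,
\[
\phi(x-t)=\sum_{l\ge0}\frac{e^{-t^2/2}(A+\sigma t)^l}{l!}\;|x|^le^{-A|x|}\phi(x).
\]
All terms are nonnegative. So each $z_i$ can be generated by first drawing a letter $u_i=(\sigma,l)$ with probability
\[
v(\sigma,l\mid t)=\frac{e^{-t^2/2}(A+\sigma t)^l}{l!}\int_0^\infty x^le^{-Ax}\phi(x)\,dx,\qquad t=r\te_i,
\]
and then drawing $z_i$ from a density that depends on the letter only. The observation is thus obtained from the word $u=(u_1,\dots,u_k)$ by a Markov kernel that does not depend on $\te$. Both quantities in the lemma decrease under such a kernel, so it suffices to bound them for the laws of $u$.

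We have $\sum_l2^l\sup_tv(\sigma,l\mid t)\le\int e^{4Ax}\phi(x)dx=e^{8A^2}$. Hence there is a set of $m\le C(A^2+\log p)$ \emph{main} letters such that the sum $\tau$ of $\sup_tv(\cdot\mid t)$ over the other letters is at most $(p+1)^{-2}$. Write $v_\Gamma=\int v(\cdot\mid rx)\,d\Gamma(x)$.

(a) Fix the set of positions that carry the other letters. On the remaining positions, each type contributes at most $1$. Therefore
\[ \sum_u\sup_\Gamma\prod_iv_\Gamma(u_i)\le(1+\tau)^k(k+1)^m\le e(p+1)^m. \]

(b) Let $t_1,\dots,t_k$ be the entries of the fixed vector multiplied by $r$, and let $q$ be the law of the word. Take a word $u$ with $q(u)>0$ and letter counts $(n_y)$, and put $x_y=n_y/(kv_\Gamma(y))$ for the letters $y$ that occur in $u$. By expanding the product below, and then by the inequality of arithmetic and geometric means, the $q$-probability of the type of $u$ is at most
\[
\frac{\prod_{i}\sum_yv(y\mid t_i)x_y}{\prod_yx_y^{n_y}}\le\frac{\big(\sum_yv_\Gamma(y)x_y\big)^k}{\prod_yx_y^{n_y}}=\prod_y\Big(\frac{kv_\Gamma(y)}{n_y}\Big)^{n_y}.
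\]
The law $q$ is uniform on each type. By the fact recalled in Section \ref{sec-prpos}, the number of words of this type is at least $(k+1)^{-D}\prod_y(k/n_y)^{n_y}$, where $D$ is the number of distinct letters of $u$. Hence $q(u)\le(k+1)^D\prod_iv_\Gamma(u_i)$. Now $D$ is at most $m$ plus the number of positions that do not carry a main letter, and the letters are independent given $\te$. Thus
\[
\sum_u\frac{q(u)^2}{\prod_iv_\Gamma(u_i)}\le(k+1)^m\big(1+(k+1)\tau\big)^k\le e(p+1)^m.\qedhere
\]
\end{proof}

\subsection{Moments of the likelihood}

\begin{proof}[Proof of Lemma \ref{lem-mom}]
(a) Since $X\te\sim\cN(0,(b-1)I_n)$, we have $E_Xe^{-\|y-X\te\|^2/2}=b^{-n/2}e^{-n\lambda^2/(2b)}$.

(b) With $\bar\te=(\te+\te')/2$, we have $\sqrt{\Lambda(\te)\Lambda(\te')}=\Lambda(\bar\te)\,e^{-\|X(\te-\te')\|^2/8}$. The second factor has expectation $\omega(\te,\te')$. Under the law tilted by this factor, the rows of $X$ are still i.i.d.\ centred Gaussian vectors. So $X\bar\te$ is centred and isotropic, and the computation in (a) shows that $\Lambda(\bar\te)$ has tilted expectation at most $1$.

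(c) Let $H$ be the $2\times2$ matrix with diagonal entries $b,b'$ and off-diagonal entries $\gamma\sqrt{bb'}$. Note that $0\le\gamma<1$. A Gaussian integral gives
\[
E_X[\Lambda(\te)\Lambda(\te')]=(e\lambda^2)^n(\det H)^{-n/2}\exp\big\{-\tfrac{n\lambda^2}2(1,1)H^{-1}(1,1)^\top\big\}.
\]
Here $\det H=bb'(1-\gamma^2)$. With $t=b^{-1/2}$ and $t'=b'^{-1/2}$,
\[
(1,1)H^{-1}(1,1)^\top-t^2-t'^2=\frac{\gamma^2(t^2+t'^2)-2\gamma tt'}{1-\gamma^2}\ge-\frac{2\gamma tt'}{1+\gamma}.
\]
The claim follows because $\lambda^2tt'\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-pairs}]
(a) Use the concavity of $\log(1+x)$ on $[0,\delta(1+\rho)]$, then the first inequality in \eqref{rho1}. For close states this gives
\[
-\log\omega(\te,\te')\ge\frac{\|\te-\te'\|^2}8\cdot\frac{\log(1+\delta(1+\rho))}{\delta(1+\rho)}\ge\frac{\|\te-\te'\|^2L}{8\delta a^2}=\frac{2\|\te-\te'\|^2}{a^2w_1^2}\,L .
\]
The bound follows with $\kappa=\min\{2,\ 2\min_i(w_{i+1}-w_i)^2/w_1^2\}$. Summing coordinate by coordinate, the sum in the statement is at most $(1+dp^{-2})^p(1+dp^{-\kappa})^n-1$, which is negligible.

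(b) We have $2\langle\te,\te'\rangle/n=b+b'-2-\|\te-\te'\|^2/n$, and $b,b'\to1+\rho$ uniformly. So $\gamma\le1-2\delta+o(1)\le1-\delta$, and
\[ (1-\gamma^2)^{-n/2}e^{2n\gamma}\le e^{n\gamma/(2\delta)+2n\gamma}\le e^{n\gamma/\delta}. \]
Also $n\gamma\le ja^2w_d^2/\sqrt{bb'}\le2jw_d^2L/\log(1+\rho)$ for large $n$. Conclude by Lemma \ref{lem-mom} and the second inequality in \eqref{rho1}.

(c) The quantity $x^j\ind_{j\ge1}$ is at most the sum of $x^{|J|}$ over the nonempty subsets $J$ of the intersection. A given set $J$ lies in the permuted support with probability at most $(n/p)^{|J|}$. The average is thus at most $(1+nx/p)^n-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-count}]
Consider counts $k_0,\dots,k_d$ with total $m$ and $k_0\ge m/2$. Stirling's formula shows that, up to constants depending on $d$,
\begin{equation}\label{stirling}
\frac{m!}{k_0!\cdots k_d!}\prod_{i=0}^d\Big(\frac{k_i}m\Big)^{k_i}\asymp\prod_{i=1}^d\max(k_i,1)^{-1/2}.
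\end{equation}
For $m=p$, the left side is the sum of $\pi(\te)$ over a type. For $m=2p$, it is the sum of $\pi(\te,\te')$ over the pairs whose concatenation has a given type. Summing over $0\le k_1,\dots,k_d\le n$ proves (b).

(a) By \eqref{stirling}, it suffices to find $n^{d-1-o(1)}$ types in $\Omega$. Put $k^*=n\log(1+\rho)/(2L)$. View $b$ and $F=-\log\pi$ as functions of real variables $k_1,\dots,k_d\ge1$ with sum at most $n$. By \eqref{regime}, uniformly on this region,
\[
b=1+\frac\rho{k^*}\sum_{i\ge1}k_iw_i^2,\qquad F=(1+o(1))L\sum_{i\ge1}k_i,
\]
and the partial derivatives of $nb$ and $F$ are $O(L)$. Fix a small $\eta>0$ and any integers $k_2,\dots,k_{d-1}\in[1,\eta k^*]$. Consider the segment of pairs $(k_1,k_d)$ with $k_1,k_d\ge\eta k^*$ and $b=\lambda^2$. At the end where $k_d=\eta k^*$,
\[ \sum_{i\ge1}k_i\ge k^*(1-d\eta w_d^2-o(1))/w_1^2. \]
At the other end, $\sum_{i\ge1}k_i\le k^*(d\eta+w_d^{-2}+o(1))$. Recall that $w_1<1<w_d$ and that $\frac n2\log\lambda^2=(1+o(1))k^*L$. For small $\eta$, the function $F$ therefore takes the value $\frac n2\log\lambda^2$ at some point of the segment. Every integer pair within distance $\sqrt n/L^2$ of this point gives a type in $\Omega$. We have found at least $c(k^*)^{d-2}n/L^4=n^{d-1-o(1)}$ types.

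(c) By Lemma \ref{lem-mom}(a), $E_X\Lambda(\te)\ge c$ on $\Omega$. Under the law tilted by $\Lambda(\te)$, the residual $y-X\te$ is $\cN(y/b,\sigma^2I_n)$ with $\sigma^2=1-1/b$. Its squared norm has the law of
\[ (\sqrt n\lambda/b+\sigma\xi)^2+\sigma^2\chi^2_{n-1}, \]
where $\xi$ is standard normal and independent of the chi-square variable. If $|\xi|\le1$, the first term equals $n-\sigma^2n+O(\sqrt n)$. The event $T\le\Lambda(\te)\le eT$ requires the squared norm to lie in a given interval of length $2$, located at $n+O(\sqrt n)$. The $\chi^2_{n-1}$ density is at least $c/\sqrt n$ on any range $n\pm C\sqrt n$. So the event has tilted probability at least $c/\sqrt n$. Undoing the tilt multiplies this by at least $E_X\Lambda(\te)/(eT)$.
\end{proof}

\subsection{The oracle below the threshold}

\begin{proof}[Proof of Lemma \ref{lem-null}]
Given $Y=y$, the density of the law of $(X,Y)$ with respect to $\mathbb Q$ is the average $Z_0$ of $\Lambda(\te)/E_X\Lambda(\te)$ over the permutations $\te$ of $\te_0$. Let $Z_{0,i}$ be the same average with the factor $\ind_{\te_i\ne0}$ inserted. The event $\mathcal A=\{\|Y\|^2\le2nb_0\}$ has probability at least $1-e^{-cn}$ under both laws.

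For $y\in\mathcal A$, Lemma \ref{lem-mom}(c) applies to two permutations with overlap $j$, and $\gamma=(j/s)(1-1/b_0)$. By convexity, $-\log(1-\gamma^2)\le(j/s)\log b_0$. Since $n/s=(2+o(1))w^2L/\log(1+\rho)$, condition \eqref{rho2} provides $\kappa'>0$ such that
\[
(1-\gamma^2)^{-n/2}e^{2n\gamma}\le\exp\Big\{\frac{jn}s\Big(\frac{\log b_0}2+2\Big)\Big\}\le p^{(1-\kappa')j}.
\]
Apply Lemma \ref{lem-pairs}(c) with $x=p^{1-\kappa'}$, and note that $E_XZ_0=1$ and $j\le n$. We find that
\[ E_{\mathbb Q}[(Z_0-1)^2\ind_{\mathcal A}]\qquad\text{and}\qquad E_{\mathbb Q}\Big[\sum_iZ_{0,i}^2\ind_{\mathcal A}\Big] \]
are negligible. The first bound proves (a). A data-dependent set $S$ with $|S|\le n$ meets the support of $\te_0$ with probability at most
\[
e^{-cn}+E_{\mathbb Q}\Big[\sum_{i\in S}Z_{0,i}\ind_{\mathcal A}\Big]\le e^{-cn}+\Big(nE_{\mathbb Q}\Big[\sum_iZ_{0,i}^2\ind_{\mathcal A}\Big]\Big)^{1/2},
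\]
which proves (b).

For (c), note that $\nabla\log f(Y)=-Y/b_0+\nabla\log Z_0$. By \eqref{oracle} and integration by parts,
\[ R^*=n-n/b_0+E[(\|\eps\|^2-n)\log Z_0]. \]
It remains to show that $E(\log Z_0)^2=O(1)$. The negative part of $\log Z_0$ is controlled by $E[1/Z_0]\le1$. On $\mathcal A$, the positive part is controlled by $E[Z_0\ind_{\mathcal A}]=E_{\mathbb Q}[Z_0^2\ind_{\mathcal A}]\le2$. Outside $\mathcal A$ we use $\log Z_0\le\frac n2\log b_0+\|Y\|^2/(2b_0)$. As $\|Y\|^2/b_0\sim\chi^2_n$, the contribution of the positive part there is $o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-rem}}

Let $r_i=\int e^{uY_i-u^2/2}d\hat G(u)$ and $m=\int u^2d\hat G(u)$. The likelihood is stationary along the family $(1+t(u^2-m))\,d\hat G(u)$ at $t=0$. This gives $\int\|\te\|^2d\hP=nm$.

The likelihood also cannot increase when $\hat G$ is moved towards $(\delta_1+\delta_{-1})/2$. With $g(y)=e^{-1/2}\cosh y$, this means that $\sum_ig(Y_i)/r_i\le n$. We have $1/r_i\ge2-r_i$, and $e^{uy-u^2/2}\le1+uy+u^2(1+|y|)^2e^{|y|}$ for $|u|\le1$. Therefore
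\[
\sum_ig(Y_i)-n\le\sum_ig(Y_i)(r_i-1)\le\sqrt m\,\Big|\sum_iY_ig(Y_i)\Big|+m\sum_ig(Y_i)(1+|Y_i|)^2e^{|Y_i|}.
\]
Now $Eg(Y_1)=1$ and $E[Y_1g(Y_1)]=0$. By the central limit theorem and the law of large numbers, with probability at least $1/4$ for large $n$, the left side exceeds $c\sqrt n$ and the right side is at most $C\sqrt{nm}+Cnm$. On that event $nm\ge c\sqrt n$. \qed

\end{document}
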